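\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Top}{\mathit{Top}_m}
\newcommand{\Trim}{\texttt{Trim}}
\newcommand{\Solo}{\texttt{Solo}}
\newcommand{\Team}{\texttt{Team}}

\title{Optimal Round-Speedup Tradeoffs for\\ Collaborative Top-$m$ Arm Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $K$ agents sample from $n$ distributions in parallel, and have $R$ rounds in which to find the $m\le n/2$ distributions of largest mean. Karpov, Zhang and Zhou (FOCS 2020) determined, up to constant factors, how many rounds a given polynomial speedup requires. For a given number of rounds, this leaves a polynomial gap in the speedup. We close the gap for all $n,m,K$ and $R\ge2$. Up to a factor $\mathrm{polylog}(nK)$, the optimal speedup is $K/\alpha^*$, where
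\[
\alpha^*=\min\Big\{K,\ n^{\frac1{R-1}},\ \min_{1\le j<R}\max\Big\{K^{\frac1{R-j+1}},\ (mK)^{\frac1{2^j(R-j+1)-1}}\Big\}\Big\}.
\]
The error probability of our algorithm decays exponentially in the time horizon. As a byproduct, we obtain the same tradeoff for selecting the distribution with the $m$-th largest mean.
\end{abstract}

\section{Introduction}

We study how much faster $K$ agents can find the $m$ best of $n$ unknown distributions than one agent can, when the agents communicate only a few times. As is customary for multi-armed bandits, we call a distribution an \emph{arm} and a sample a \emph{pull}.

\paragraph{The Collaborative Learning Model.}
We use the model of \cite{HKKLS13,TZZ19,KZZ20}. The computation has $R\ge2$ rounds, separated by $R-1$ communication steps. Within a round each agent pulls one arm per time step, and may adapt to its own observations. In a communication step the agents exchange everything they know. They may share random bits, and they must all output the same answer after round $R$. The rounds together last at most $T$ time steps, where the horizon $T$ is part of the input.

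\paragraph{Top-$m$ Arm Identification.}
Arm $i$ has rewards in $[0,1]$ with mean $\theta_i$. Write $\theta_{[1]}\ge\dots\ge\theta_{[n]}$ for the sorted means, and assume $\theta_{[m]}>\theta_{[m+1]}$. The goal is to output the set $\Top$ of the $m$ best arms. By symmetry we assume $m\le n/2$. The \emph{instance complexity} is
\[
H=\sum_{i=1}^n\Delta_i^{-2},\qquad\text{where }\ \Delta_i=\max\{\theta_i-\theta_{[m+1]},\ \theta_{[m]}-\theta_i\}.
\]
Note that $H\ge n$. When the means are bounded away from $0$ and $1$, a single agent needs time $\tilde\Theta(H)$ \cite{BWV13,CLQ17}.

Karpov, Zhang and Zhou \cite{KZZ20} gave a collaborative algorithm with $O(\log\frac{\log m}{\log K}+r)$ rounds and error probability $\exp(-\tilde\Omega(K^{1-1/r}T/H))$. They also showed that both terms of the round bound are needed. However, the number of rounds enters the exponent of $K$, so the hidden constants matter. For example, the last phase of their algorithm alone takes about $10r$ rounds. For a prescribed $R$, the known upper and lower bounds on the time are therefore polynomially far apart.

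\paragraph{Our Contributions.}
Define
\begin{equation}\label{eq:alpha}
\alpha_j=\max\Big\{K^{\frac1{R-j+1}},\ (mK)^{\frac1{2^j(R-j+1)-1}}\Big\},\qquad
\alpha^*=\min\big\{K,\ n^{\frac1{R-1}},\ \alpha_1,\dots,\alpha_{R-1}\big\}.
\end{equation}
The next two theorems hold for all $1\le m\le n/2$, $K\ge1$ and $R\ge2$, with a universal constant $C$.

\begin{theorem}\label{thm:ub}
There is an $R$-round algorithm that, given any horizon $T\ge C\log^6(nK)$, outputs $\Top$ with probability at least
\[
1-3\exp\left(-\frac{KT}{C\,\alpha^*H\log^6(nK)}\right).
\]
If in addition $T\ge CH\log^3(nK)$, its error probability is at most $\exp(-KT/(CH\log^2(nK)))$.
\end{theorem}

\begin{theorem}\label{thm:lb}
Let $T\ge n$. Every $R$-round algorithm in which each agent makes at most $T$ pulls errs with probability at least $1/4$ on some instance with Bernoulli arms, means in $[1/4,3/4]$, and
\[
H\le C\min\{R,\log 2n\}^3\log(2K)\cdot\frac{KT}{\alpha^*}.
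\]
\end{theorem}

Unlike those in \cite{KZZ20}, the logarithmic factors in Theorem~\ref{thm:ub} involve neither $T$ nor $H$. The two lower bounds of \cite{KZZ20} assume $m\le K$ and $K=\Omega(\log^4m)$ respectively. Theorem~\ref{thm:lb} needs no such assumption.

\paragraph{Speedup.}
An algorithm has \emph{speedup} $\beta$ if, for all large $T$, it succeeds with probability $0.99$ on every instance with $H\le\beta T$. Our theorems show that the optimal speedup is $\tilde\Theta(K/\alpha^*)$. Table~\ref{tab:ex} lists some values. We note three consequences for $n\ge K$, where the term $n^{1/(R-1)}\ge\alpha_1$ can be dropped from \eqref{eq:alpha}.

\begin{enumerate}
\item With one communication step, the optimal speedup is $\tilde\Theta(\sqrt K)$ for $m\le\sqrt K$, and $\tilde\Theta((K^2/m)^{1/3})$ for $\sqrt K\le m\le K^2$. For larger $m$ it is at most polylogarithmic.

\item For $m=1$ we have $\alpha^*=K^{1/R}$. Thus the best arm algorithm of Tao, Zhang and Zhou \cite{TZZ19} has the optimal exponent for every $R$. To our knowledge, this was known only for $R=2$ \cite{HKKLS13}.

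\item Let $K\ge2$ and let $r\ge2$ be an integer. The least $R$ with $K/\alpha^*\ge K^{1-1/r}$ is exactly
\[
r+\max\left\{0,\ \left\lceil\log_2\frac{1+1/r+\log_Km}{2}\right\rceil\right\}.
\]
This is the sharp form of the bound $O(\log\frac{\log m}{\log K}+r)$. To derive it, put $q=R-j+1$. Then $\alpha_j\le K^{1/r}$ means $q\ge r$ and $q2^{R-q+1}\ge1+r+r\log_Km$, and the best choice is $q=r$.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&$m=1$&$m=K$&$m=K^2$&$m=K^4$&$m=K^8$\\\hline
$R=2$&$1/2$&$1/3$&$0$&$0$&$0$\\\hline
$R=3$&$2/3$&$3/5$&$1/2$&$2/7$&$0$\\\hline
$R=4$&$3/4$&$5/7$&$2/3$&$6/11$&$2/5$\\\hline
\end{tabular}
\caption{The exponent $x$ of the optimal speedup $\tilde\Theta(K^x)$, for $n\ge K$.}\label{tab:ex}
\end{table}

We do not determine the optimal logarithmic factors. Also, as in \cite{KZZ20}, the lower bound concerns a constant error probability. It rules out any error bound for all horizons in which $\alpha^*$ is replaced by something much smaller, but it does not give the best error exponent at each individual horizon.

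\paragraph{Selection under Uncertainty.}
A related problem from \cite{KZZ20} is to find the arm $[m]$ with the $m$-th largest mean. Its complexity is $\bar H=\sum_{i\ne[m]}(\theta_i-\theta_{[m]})^{-2}$. Comparing gaps term by term shows that the top-$m$ and top-$(m-1)$ complexities are both at most $2\bar H$.

\begin{corollary}\label{cor:sel}
For $m\le n/2$, the optimal speedup for selection, measured against $\bar H$, is $\tilde\Theta(K/\alpha^*)$.
\end{corollary}

For the upper bound, apply Theorem~\ref{thm:ub} to $m$ and (if $m>1$) to $m-1$ in the same rounds, noting that $\alpha^*$ is nondecreasing in $m$. The lower bound is proved together with Theorem~\ref{thm:lb}.

\paragraph{Related Work.}
Hillel et al.\ \cite{HKKLS13} introduced the model and settled the case $m=1$, $R=2$. For $m=1$, Tao et al.\ \cite{TZZ19} obtained speedup $K^{1-1/R}$ up to logarithmic factors, and proved that speedup $K/\alpha$ needs $\Omega(\log K/(\log\log K+\log\alpha))$ rounds. Later work of Karpov and Zhang treats the total amount of communication \cite{KZ23} and heterogeneous agents \cite{KZ22}. For the batched model, in which there is no adaptivity inside a round, see \cite{TD25} and its references.

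Our algorithm borrows several ideas. Locating a pivot from a subsample goes back to Floyd and Rivest \cite{FR75}, and also underlies \cite{KZZ20}. Our counting estimator adapts multilevel Monte Carlo with selective refinement \cite{EHM16,GH19} and random truncation \cite{RG15}. The elimination step is a form of successive accepts and rejects \cite{BWV13}. Its batched version in \cite{KZZ20} already gives an overhead of the type $n^{1/R}$. The amplification by guessing and verifying follows \cite{TZZ19,KZZ20}.

Our lower bound combines the recursive blocks and the ``learning the bias'' problem of \cite{KZZ20} (see also \cite{LV19}) with the pyramid distribution of \cite{TZZ19}. Changing the measure one agent at a time is also an idea from \cite{TZZ19}.

\paragraph{Notations and Conventions.}
Logarithms without a base are natural. We write $[y\pm\eps]$ for $[y-\eps,y+\eps]$, and $x^+$ for $\max\{x,0\}$. In our own bounds, $\tilde\Theta$ hides powers of $\log(nK)$, and all implied constants are universal.

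\paragraph{Roadmap.}
Section~\ref{sec:overview} explains where \eqref{eq:alpha} comes from. Sections~\ref{sec:ub} and~\ref{sec:lb} prove Theorems~\ref{thm:ub} and~\ref{thm:lb}. The appendix collects standard probability tools.

\section{Technical Overview}\label{sec:overview}

We ignore logarithmic factors in this section. Suppose that we aim at speedup $s=K/a$. Then each agent has $H/s$ pulls, and the agents together have $aH$ pulls. Both bounds are governed by the sequence
\begin{equation}\label{eq:v}
v_1=\sqrt{ms},\qquad v_{t+1}=\sqrt{v_t/a}.
\end{equation}

\subsection{The Upper Bound}

At most about $k$ arms lie within $\sqrt{k/H}$ of the boundary of $\Top$. So if the agents can spend a round on a \emph{window} of $w$ arms around the boundary, only $w/a$ arms remain undecided. One agent can afford to examine a $1/s$ fraction of the arms. Without any communication, this gives it a window of size $\max\{s,v_1\}$.

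Repeating this step on the undecided arms, in the manner of the recursion in \cite{KZZ20}, would lose a factor $\sqrt s$ in every round. Instead, our early rounds decide no arm at all, and serve only to locate the boundary. An arm whose position is still unclear at precision $\sqrt{k/H}$ is examined further with probability about $\min\{1,ak/w\}$, and is weighted accordingly. Each precision then costs at most $aH$ pulls and adds variance at most $w/a$ to the estimated rank. Hence the next window has size $\max\{s,\sqrt{w/a}\}$.

In round $j$ we switch to elimination, which gains a factor $a$ per round. We finish in time if $\max\{s,v_j\}\le a^{R-j}$, and this is the condition $a\ge\alpha_j$.

\subsection{The Lower Bound}

The hard instance is a tree. Every internal node holds many two-valued arms, which we call \emph{coins}. The number of high coins determines which child contains the boundary. In round $t$, no agent can estimate this number at depth $t-1$ to within $v_t$, so its pulls are spread over all the children. In the first round this requires an uncertainty of $\sqrt{ms}$, whereas the argument of \cite{KZZ20} gives $\sqrt m$.

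The tree ends when $v_t$ drops below $s$. Each leaf is a pyramid of about $s$ arms, whose gaps are too small for one agent to detect, and each further round gains only a factor $a$. In the round where the two constructions meet, the agents know neither the right leaf nor the right arms inside it. We need both obstacles to act in that same round to obtain the exact exponent.

\section{A Collaborative Algorithm with Optimal Speedup}\label{sec:ub}

\subsection{Preparation}

We first connect \eqref{eq:v} with \eqref{eq:alpha}.

\begin{lemma}\label{lem:seq}
Let $1\le j<R$, $0<a\le\alpha_j$ and $s=K/a$. Then $\max\{s,v_j\}\ge(\alpha_j/a)\,a^{R-j}$, with equality if $a=\alpha_j$.
\end{lemma}

\begin{proof}
By induction, $av_t=(amK)^{2^{-t}}$. Hence
\[
\frac{\max\{s,v_j\}}{a^{R-j}}=\max\left\{\frac K{a^{R-j+1}},\ \Big(\frac{mK}{a^{2^j(R-j+1)-1}}\Big)^{2^{-j}}\right\}.
\]
This equals $1$ at $a=\alpha_j$, and each of the two terms is proportional to $a^{-p}$ for some $p\ge1$.
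\end{proof}

\paragraph{Probes.}
Let $\lambda=c_\lambda\log(nK)$ for a large constant $c_\lambda$. The phrase \emph{with high probability} means except with probability $(nK\lambda)^{O(1)}e^{-\lambda}$, which is below $0.01$ by the choice of $c_\lambda$.

Our procedures take a parameter $h\ge36n$, and we call $h$ \emph{valid} if $h\ge36H$. Put
\[
\theta^*=(\theta_{[m]}+\theta_{[m+1]})/2,\qquad\eps_k=\sqrt{k/h}.
\]
A \emph{probe} of an arm at scale $k\in(0,2n]$ is the average of $\lceil\lambda h/k\rceil\le2\lambda h/k$ fresh pulls. By Hoeffding's inequality, for every $\gamma\ge1$,
\begin{equation}\label{eq:probe}
\Pr\big[\text{the probe errs by more than }\sqrt\gamma\,\eps_k\big]\le2e^{-2\gamma\lambda}.
\end{equation}
A probe is \emph{accurate} if it errs by at most $\eps_k$.

\begin{lemma}\label{lem:sparse}
If $h\ge36\gamma H$, then for every $k>0$ at most $k$ arms satisfy $|\theta_i-\theta^*|\le3\sqrt\gamma\,\eps_k$.
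\end{lemma}

\begin{proof}
We have $\Delta_i\le2|\theta_i-\theta^*|$. So each such arm contributes at least $h/(36\gamma k)\ge H/k$ to $H$.
\end{proof}

\paragraph{Decisions and Witnesses.}
Whenever we accept or reject an arm, we record a confidence interval for its mean, called its \emph{witness}. An acceptance is \emph{proper} if the mean and the witness lie strictly above $\theta^*$. A rejection is proper if both lie strictly below $\theta^*$.

The step $\Trim(k)$ takes an estimate $y_i$ for each arm in the set $V$ of undecided arms. Let $m'$ be $m$ minus the number of accepted arms. The step accepts the $(m'-\lfloor k\rfloor)^+$ arms of $V$ with the largest estimates, and rejects the $(|V|-m'-\lfloor k\rfloor)^+$ arms with the smallest. The witnesses are $[y_i\pm\eps_k]$.

\begin{lemma}\label{lem:trim}
Let $\gamma\ge1$ and $h\ge36\gamma H$. Suppose that all earlier decisions are proper and that $|y_i-\theta_i|\le\sqrt\gamma\,\eps_k$ on $V$. Then $\Trim(k)$ makes only proper decisions, and leaves at most $2\lfloor k\rfloor$ arms undecided.
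\end{lemma}

\begin{proof}
The set $V$ contains exactly $m'$ arms of $\Top$. By Lemma~\ref{lem:sparse}, at least $m'-\lfloor k\rfloor$ of them have estimates above $\theta^*+2\sqrt\gamma\,\eps_k$. So every accepted arm has such an estimate, and its acceptance is proper. Rejections are symmetric, and the count is immediate.
\end{proof}

\subsection{Locating the Boundary}\label{sec:bracket}

In this subsection $h$ is valid, and $a,s\ge1$ satisfy $as=K$. Let $\bar n$ be the power of two in $[n,2n)$. The \emph{levels} are $\bar n,\bar n/2,\dots,1$. There are at most $\lambda$ of them.

\begin{definition}[Bracket]
For a level $w$, let $Z_w$ be the set of reals $x$ such that, for every level $k\ge w$,
\[
|\{i:\theta_i>x+\eps_k\}|\ge m-3k\qquad\text{and}\qquad|\{i:\theta_i\ge x-\eps_k\}|\le m+3k.
\]
A \emph{$w$-bracket} is an interval $J$, possibly unbounded, with $\theta^*\in J\subseteq Z_w$.
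\end{definition}

Each condition is monotone in $x$, so $Z_w$ is an interval.

A \emph{ladder} for arm $i$ consists of one probe $y_{i,k}$ at each level $k$. It defines the nested intervals
\[
Q_{i,k}=\bigcap_{k'\ge k}[y_{i,k'}\pm2\eps_{k'}].
\]
By convention $Q_{i,2\bar n}=Z_{2\bar n}=\mathbb R$. We imagine all ladders as drawn in advance. An agent reads a ladder from level $\bar n$ downwards, and pays only for the levels that it reads. Every procedure uses fresh ladders.

For the rest of this subsection we fix the ladders and assume that all their probes are accurate. Probabilities then refer only to the random bits of the algorithm. Accuracy gives
\begin{equation}\label{eq:Q}
[\theta_i\pm\eps_k]\subseteq Q_{i,k}\subseteq[\theta_i\pm3\eps_k].
\end{equation}
Given one ladder for each arm, define
\[
A_k(x)=\{i:\min Q_{i,k}>x\},\qquad B_k(x)=\{i:\max Q_{i,k}\ge x\},
\]
with $A_{2\bar n}(x)$ empty and $B_{2\bar n}(x)$ the set of all arms. Thus $B_k(x)\setminus A_k(x)=\{i:x\in Q_{i,k}\}$.

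\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item For every level $k$, $|A_k(\theta^*)|\le m\le|B_k(\theta^*)|\le|A_k(\theta^*)|+k$.
\item If $|A_k(x)|\ge m-3k$ and $|B_k(x)|\le m+3k$ for all levels $k\ge w$, then $x\in Z_w$.
\item For every level $k$ there is a set $E_{k,w}$ of at most $192\max\{k,w\}$ arms, depending only on the means, that contains every $i$ with $Q_{i,2k}\cap Z_w\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items follow from \eqref{eq:Q} and Lemma~\ref{lem:sparse}. For the third, let $\ell=\max\{32k,w\}$. If $\ell>\bar n$, take all arms. Otherwise take the arms whose mean is within $\eps_\ell\ge3\eps_{2k}$ of some point of $Z_w$. Choose one such point for each of these arms, and let $x\le x'$ be the extreme choices. All these arms satisfy $x-\eps_\ell\le\theta_i\le x'+\eps_\ell$. So there are at most $(m+3\ell)-(m-3\ell)=6\ell$ of them.
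\end{proof}

Given estimates $\hat A_k(x)$ and $\hat B_k(x)$ of the two set sizes, we say that $x$ \emph{passes level $k$} if
\begin{equation}\label{eq:test}
\hat A_k(x)\ge m-2k\qquad\text{and}\qquad\hat B_k(x)\le m+2k.
\end{equation}
The first bracket is found without communication.

\begin{lemma}\label{lem:local}
Let $w\ge\max\{s,\sqrt{ms}\}$ be a level. With high probability, a single agent finds a $w$-bracket using $O(\lambda^3h/s)$ pulls.
\end{lemma}

\begin{proof}
The agent puts each arm into a set $U$ independently with probability $p=\min\{1,200\lambda/s\}$. It uses the estimates $\hat A_k(x)=|A_k(x)\cap U|/p$ and $\hat B_k(x)=|B_k(x)\cap U|/p$, and starts with $J=\mathbb R$. For $k=\bar n,\dots,w$, it reads level $k$ of every arm in $U$ whose latest interval meets $J$, and then deletes from $J$ the points that fail level $k$.

An interval that misses $J$ stays on the same side of $J$ at all later levels. So the agent can evaluate \eqref{eq:test} on $J$. Both estimates are monotone in $x$, so $J$ remains an interval.

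There are $O(n\lambda)$ distinct sets $A_k(x)$ and $B_k(x)$. Consider one with $k\ge w$, and write its size as $m+z$. Since $k\ge\max\{s,\sqrt{ms}\}$, we have $\sqrt{(m+z)s}\le k+(|z|+k)/2$. By Lemma~\ref{lem:bern}, with high probability each such size is estimated with error at most
\[
\frac{\sqrt{(m+z)s}}{10}+\frac s{200}\le\frac{k+|z|}5.
\]
If $|z|\le k$, the estimate lies in $[m\pm2k]$. If $z>3k$ it exceeds $m+2k$, and if $z<-3k$ it is below $m-2k$. By Lemma~\ref{lem:facts}(1,2), $J$ is a $k$-bracket after level $k$.

It follows that level $k$ is read only for arms in $E_{k,2k}\cap U$. As $k\ge s$, this set has size $O(\lambda k/s)$ with high probability. So each level costs $O(\lambda^2h/s)$ pulls.
\end{proof}

The next lemma is the main step of the algorithm.

\begin{lemma}\label{lem:refine}
Let $w,w'$ be levels with $s\le w'\le w\le2a(w')^2$. Suppose that each agent holds a $w$-bracket, not necessarily the same one. With high probability, $O(\lambda^4h/s)$ time steps and one communication step give all agents a common $w'$-bracket.
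\end{lemma}

\begin{proof}
Let $p_k=\min\{1,100\lambda^2k/(w')^2\}$. Independently, each arm $i$ receives a uniform label $u_i\in[0,1]$ and a uniformly random agent. This agent reads the ladder of $i$ downwards. It reads level $k$ as long as $k\ge w'$, $u_i\le p_k$, and $Q_{i,2k}$ meets its own bracket. The agents then exchange their data.

\emph{Running time.}
By Lemma~\ref{lem:facts}(3), arm $i$ costs at most
\[
c_i=\sum_{k\ge w'}\mathbf 1[i\in E_{k,w}]\,\mathbf 1[u_i\le p_k]\,\frac{2\lambda h}k\le\frac{4\lambda h}s.
\]
We have $\max\{k,w\}\,p_k/k\le200\lambda^2a$, and so $\sum_i\bE c_i=O(\lambda^4ah)$. The load of an agent is at most the sum of the $c_i$ assigned to it. This is a sum of independent variables with total mean $O(\lambda^4h/s)$. Lemma~\ref{lem:bern} gives the time bound.

\emph{The estimates.}
Let $J\ni\theta^*$ be the intersection of the agents' brackets. Let $\kappa_i(x)$ be the largest level $\kappa\ge w'$ with $x\notin Q_{i,\kappa}$, if there is one. For levels $k\ge w'$ define
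\[
W_i(x)=\frac{\mathbf 1[u_i\le p_{\kappa_i(x)}]}{p_{\kappa_i(x)}},\qquad
\hat A_k(x)=\sum_{i\in A_k(x)}W_i(x),\qquad
\hat B_k(x)=n-\sum_{i\notin B_k(x)}W_i(x).
\]
These estimates are unbiased. The agents can compute them for every $x\in J$. Indeed, the intervals above level $\kappa_i(x)$ contain $x$, and therefore meet every bracket. So level $\kappa_i(x)$ is read exactly when $u_i\le p_{\kappa_i(x)}$.

The new bracket is the convex hull of the points of $J$ that pass all levels $k\ge w'$.

\emph{Correctness.}
Call a pair $(x,k)$ with $k\ge w'$ \emph{regular} if $|B_{2\kappa}(x)\setminus A_{2\kappa}(x)|\le12\kappa$ for all levels $\kappa\ge k$. This property does not depend on the labels. For a regular pair, at most $12\kappa$ arms have $\kappa_i(x)=\kappa$, for each $\kappa\ge k$. Terms with $p_\kappa=1$ are deterministic. Each other term is at most $w'/(100\lambda^2)$, and their total variance is at most
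\[
\sum_{\kappa\ge k:\ p_\kappa<1}\frac{12\kappa}{p_\kappa}\le\frac{12(w')^2}{100\lambda}.
\]
The endpoints of the intervals split the line into $O(n\lambda)$ classes of equivalent points $x$. By Lemma~\ref{lem:bern} and a union bound, with high probability both estimates err by at most $w'\le k$ for all regular pairs.

By Lemma~\ref{lem:facts}(1), every pair $(\theta^*,k)$ is regular, and $\theta^*$ passes all levels. Conversely, suppose that $x$ passes all levels. The pair $(x,\bar n)$ is regular. If $(x,k)$ is regular, then \eqref{eq:test} gives
\[
|A_k(x)|\ge m-3k\qquad\text{and}\qquad|B_k(x)|\le m+3k.
\]
Hence $|B_k(x)\setminus A_k(x)|\le6k$, so $(x,k/2)$ is regular as well when $k>w'$. By induction and Lemma~\ref{lem:facts}(2), $x\in Z_{w'}$. Since $Z_{w'}$ is an interval, it contains the convex hull of these points.
\end{proof}

\subsection{Known Instance Complexity}

We now assume that a guess $h$ is given. If $h<36n$, the procedures below return $\bot$ at once. They also return $\bot$ if an agent would exceed the time allotted to a step, or if a step is ill-defined (an empty bracket, conflicting decisions, or $m'\notin[0,|V|]$).

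Each procedure ends with the following \emph{verification}, which needs no pulls. It returns the accepted set if every arm is decided, exactly $m$ arms are accepted, and all their witnesses lie strictly above all witnesses of rejected arms. Otherwise it returns $\bot$. If all witnesses contain their means, the result is $\Top$ or $\bot$, whether or not $h$ is valid.

The procedure $\Solo(h)$ is run by one agent. For $k=\bar n/4,\bar n/8,\dots,1/2$, it probes all undecided arms at scale $k$ and applies $\Trim(k)$. It then verifies.

\begin{lemma}\label{lem:solo}
$\Solo(h)$ makes at most $8\lambda^2h$ pulls, and returns a wrong set with probability at most $0.01$. If $h\ge36\gamma H$ with $\gamma\ge1$, it returns $\Top$ with probability at least $1-e^{-\gamma\lambda}$.
\end{lemma}

\begin{proof}
At most $4k$ arms are probed at scale $k$. This gives the bound on the pulls, and shows that there are at most $4n$ probes. The other claims follow from \eqref{eq:probe}, Lemma~\ref{lem:trim} and the inequality $8ne^{-2\gamma\lambda}\le e^{-\gamma\lambda}$.
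\end{proof}

\begin{lemma}\label{lem:team}
For every $K'\le K$ there is an $R$-round procedure $\Team(h)$ for $K'$ agents that uses at most $C_1\lambda^5(\alpha^*h/K'+1)$ time steps, where $C_1\ge2$ is universal. It returns a wrong set with probability at most $0.01$. If $h$ is valid, it returns $\Top$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
The value $\alpha^*$ is nondecreasing in the number of agents, and a larger $\lambda$ does no harm. So we describe the case $K'=K$. With $1+\lceil\log_2n\rceil$ rounds the value \eqref{eq:alpha} is at most $2$, and it is never below $1$. At the cost of a factor $2$, we may therefore assume $R\le\lambda$.

Let $a=\alpha^*$, $s=K/a$ and $k_t=a^{R-1-t}/2$. Let $w_t$ be the least power of two that is at least $\max\{s,v_t\}$. If $a=K$, one agent runs $\Solo(h)$ and announces the result. Otherwise we run the algorithm below. If $a=n^{1/(R-1)}$, we set $j=0$ and skip Steps 1--3. If not, we choose $j$ with $a=\alpha_j$.

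\begin{framed}
\noindent\textbf{Algorithm 1:} $\Team(h)$
\begin{enumerate}
\item At the start of round $1$, each agent finds a $w_1$-bracket by Lemma~\ref{lem:local}.
\item In rounds $t=1,\dots,j-1$, turn the $w_t$-brackets into a $w_{t+1}$-bracket by Lemma~\ref{lem:refine}.
\item In round $j$, create $b=\lceil4a\rceil$ ladders for each arm, and give each ladder to an independent uniformly random agent. The agent reads the ladder until its interval misses the agent's bracket, or level $w_j$ has been read. Then communicate.

If an interval of arm $i$ missed the reader's bracket, accept $i$ if the interval lies above the bracket, and reject $i$ if it lies below. That interval is the witness. For every other arm, average its $b$ probes at level $w_j$. Apply $\Trim(k_j)$ to these averages.
\item In rounds $t=j+1,\dots,R-1$, probe every undecided arm at scale $k_t$, dividing the pulls evenly among the agents. Communicate, and apply $\Trim(k_t)$.
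\item In round $R$, verify and output.
\end{enumerate}
\end{framed}

We check the parameters for $j\ge1$. Lemma~\ref{lem:seq} gives $\max\{s,v_j\}=a^{R-j}\le n$. In particular $s\le n$, so $w_1\le\bar n$. By \eqref{eq:v} and $a,s\ge1$, we have $w_{t+1}\le w_t\le2aw_{t+1}^2$. Thus Lemmas~\ref{lem:local} and~\ref{lem:refine} apply. Moreover $w_j/b\le k_j$, so each average in Step 3 uses at least $\lambda h/k_j$ pulls.

Draw all probes in advance, and form the averages of Step 3 for all arms. With high probability every probe is accurate and every average is within $\eps_{k_j}$ of its mean. On this event all witnesses contain their means, so no wrong set is returned.

Now suppose also that $h$ is valid. With high probability, Steps 1 and 2 give every agent a $w_j$-bracket in time $O(\lambda^4h/s)$ per round. In Step 3, a ladder of arm $i$ costs at most
\[
\sum_{k\ge w_j}\mathbf 1[i\in E_{k,w_j}]\,\frac{2\lambda h}k\le\frac{4\lambda h}s.
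\]
These bounds sum to $O(b\lambda^2h)$ over all ladders. By Lemma~\ref{lem:bern}, every agent has load $O(\lambda^2h/s)$ with high probability.

Since brackets contain $\theta^*$, the direct decisions in Step 3 are proper. By Lemma~\ref{lem:trim}, so are all later ones, and at most $2\lfloor k_t\rfloor\le a^{R-1-t}$ arms are undecided after round $t\ge\max\{j,1\}$. If $j=0$, we start with $n=a^{R-1}$ undecided arms. In both cases, round $t$ of Step 4 makes at most $a^{R-t}\cdot2\lambda h/k_t=4\lambda ah$ pulls, which takes time $\lceil4\lambda h/s\rceil$.

Finally $k_{R-1}=1/2$, so every arm is decided and the verification returns $\Top$. We allot $O(\lambda^4h/s+1)$ time steps to each of the at most $\lambda$ rounds.
\end{proof}

\subsection{General Time Horizon $T$}

It remains to remove the guess and reduce the error. We do this by dividing the agents into teams, so that the number of guesses does not grow with $T$.

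\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $T'=\lfloor T/\lambda\rfloor$, which is at least $2C_1\lambda^5$ if $C$ is large. We perform the following runs, all sharing the same communication steps.
\begin{itemize}
\item For each power of two $L\le K$, run $L$ splits the agents into $L$ teams of size $\lfloor K/L\rfloor$. Each team independently executes $\Team(h_L)$ with $h_L=KT'/(4C_1\lambda^5\alpha^*L)$.
\item In the \emph{solo run}, each agent is a team of its own and executes $\Solo(T'/(8\lambda^2))$.
\end{itemize}
There are at most $\lambda$ runs, and each takes time at most $T'$. A run \emph{elects} a set if more than half of its teams return that set. We output the set elected by the solo run, if there is one. Otherwise we output the set elected by the run with the largest $L$ that elects a set. If no run elects a set, we output a fixed set.

Put $\gamma=T'/(288\lambda^2H)$ and $\Lambda=KT'/(144C_1\lambda^5\alpha^*H)$. Then $\Lambda\le K\gamma$, and $h_L$ is valid exactly when $L\le\Lambda$. We show that the error probability is at most $3e^{-\Lambda/2}$, and may assume $\Lambda\ge1$.

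If $\gamma\ge1$, then by Lemma~\ref{lem:solo} the solo run fails to elect $\Top$ with probability at most
\[
2^Ke^{-K\gamma\lambda/2}\le e^{-K\gamma\lambda/4}.
\]
This proves the desired bound, and also the second statement of the theorem.

If $\gamma<1$, then $\Lambda<K$. Let $L^*$ be the largest power of two that is at most $\Lambda$. A run with $L$ teams elects a wrong set with probability at most $2^L(0.01)^{L/2}=5^{-L}$. In the same way, run $L^*$ fails to elect $\Top$ with probability at most $5^{-L^*}$. So the error probability is at most
\[
5^{-K}+\sum_{L\ge L^*}5^{-L}\le3\cdot5^{-L^*}\le3e^{-\Lambda/2}.\qedhere
\]
\end{proof}

\section{A Matching Lower Bound}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. We bound $\bar H\ge H/2$ for the hard instances, and the argument applies equally to algorithms that output the $m$-th arm. This also completes Corollary~\ref{cor:sel}.

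Some auxiliary instances below have ties. All Bernoulli instances with means in $[1/4,3/4]$ have the same possible transcripts, so the algorithm respects its budget on these instances too. We use the following fact repeatedly. For two Bernoulli distributions with means in $[1/4,3/4]$ at distance at most $\eps$, the log-likelihood ratio is at most $4\eps$ in absolute value, and the KL divergence is at most $6\eps^2$.

Let $g=2^{17}$, and first suppose that $\alpha^*<2g$. Take $m-1$ arms of mean $3/4$, two arms of means $1/2\pm\eps$ with $\eps^2=1/(100KT)$, and give the other arms mean $1/4$. Then $\bar H=O(KT+n)=O(KT/\alpha^*)$. Swapping the two middle arms changes the law of the transcript by KL divergence at most $0.24$. By Pinsker's inequality, the algorithm errs with probability at least $1/4$ on one of the two instances.

From now on $\alpha^*\ge2g$. In particular $K\ge2g$ and $R\le\log_2(2n)$.

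\subsection{The Hard Instances}

\paragraph{Parameters.}
Let $a=\alpha^*/g\ge2$ and $s=K/a\ge g$, and define $v_t$ by \eqref{eq:v}. Let $d$ be the largest $t\le R-1$ with $v_t\ge s$, or $0$ if there is none. Then $v_t\ge s$ for all $1\le t\le d$. We claim that
\begin{equation}\label{eq:slack}
\min\{s,n\}\ge g\,a^{R-1-d},\qquad\text{and}\qquad v_d\ge g\,a^{R-d}\ \text{ if }d\ge1.
\end{equation}
The bound on $n$ holds because $n\ge(ga)^{R-1}$. The bound on $s$ is clear if $d=R-1$, and otherwise follows from Lemma~\ref{lem:seq} with $j=d+1$. The bound on $v_d$ follows from Lemma~\ref{lem:seq} with $j=d$.

Let $\rho=1/128$. The nodes at depth $t$ of our tree contain $n_t$ arms each, where
\[
n_d=\lfloor\rho\min\{s,n\}\rfloor,\qquad n_t=\lfloor\rho v_t/a\rfloor\ \ (0<t<d),\qquad n_0=m\ \text{ if }d\ge1.
\]
For $1\le t\le d$ put
\[
b_t=\lfloor\rho v_t/n_t\rfloor,\qquad W_t=b_tn_t,\qquad N_t=n_{t-1}-W_t.
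\]
For $d\le t\le R-1$ put $k_t=100a^{R-1-t}$. By \eqref{eq:slack},
\begin{equation}\label{eq:k}
2\sum_{t=d}^{R-1}k_t\le n_d\le s,\qquad\text{and}\qquad k_d\le v_d/a\ \text{ if }d\ge1.
\end{equation}
Finally, let
\[
\Gamma=C_2R,\qquad h=C_3R^2\log K\cdot sT,\qquad\delta_t=\sqrt{n_t/h}.
\]
Here $C_2$ is a large constant, and $C_3$ is a constant that is large in terms of $C_2$. Since $T\ge n$, we have $h\ge64n$ and $\delta_0\le1/8$.

\begin{lemma}\label{lem:par}
The following hold for $1\le t\le d$.
\begin{enumerate}
\item $n_t\ge s/256$ and $\rho v_t/2\le W_t\le\rho v_t$. If $t<d$, then $b_t\ge a/2$.
\item $W_t^2\le s\,n_{t-1}$. If $t\ge2$, then $W_t^2\le n_{t-1}$.
\item $N_t\ge n_{t-1}/2\ge4W_t$ and $b_t\delta_t\le\delta_{t-1}/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $v_1\ge s$ we get $s\le m\le n$, so $n_d=\lfloor\rho s\rfloor$. For $t<d$ we have $v_t/a=v_{t+1}^2\ge s$. Item 1 follows, using $\lfloor x\rfloor\ge x/2$ for $x\ge1$.

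Next, $v_1^2=sn_0$, while for $t\ge2$ we have $v_t^2=v_{t-1}/a\le256n_{t-1}$. This gives Item 2. It also gives $v_t\le v_t^2/s\le n_{t-1}$ for every $t$. Hence $W_t\le\rho n_{t-1}$, and
\[
b_t^2n_t=W_t^2/n_t\le2\rho v_t^2/s\le n_{t-1}/64.
\]
Item 3 follows.
\end{proof}

\paragraph{The Null Distribution.}
Each node has a \emph{center}, and the root has center $1/2$. The assignment of arms to nodes is fixed, and all random choices below are independent.

\begin{itemize}
\item A node at depth $t-1<d$ with center $\mu$ has $b_t$ children, with centers $\mu-3j\delta_t$ for $j=1,\dots,b_t$. Its other $N_t$ arms are its \emph{coins}. The node draws a uniform index $\xi\in\{1,\dots,b_t\}$. A uniformly random set of $\lfloor N_t/2\rfloor-(\xi-1)n_t$ coins is \emph{high}, with mean $\mu+\delta_{t-1}$. The other coins have mean $\mu-\delta_{t-1}$.

\item A node at depth $d$ with center $\mu$ is a \emph{leaf}. Each of its arms independently has \emph{type $t$} with probability $k_t/n_d$, for $t=d,\dots,R-1$, and then has mean $\mu-\sqrt{k_t/h}$. With the remaining probability, which is at least $1/2$, the arm has \emph{type $\circ$} and mean $\mu-\delta_d$.
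\end{itemize}

Let $m_0=1+\sum_{t=1}^d\lfloor N_t/2\rfloor$. We add $m-m_0$ arms of mean $3/4$, and fill up to $n$ arms with arms of mean $1/4$. This is possible because $m_0\le m$ and $n_0,m\le n/2$.

Following the indices $\xi$ from the root gives the \emph{relevant} nodes $V_0\supset V_1\supset\dots\supset V_d$, which we view as sets of arms. Let $i^*$ be a uniformly random arm of $V_d$. We write $\bP$ for the joint law of the instance, $i^*$, and the run of the algorithm.

\paragraph{The Planted Distribution.}
The law $\bP_*$ is obtained by resetting the mean of $i^*$ to the center of $V_d$ before the algorithm runs. Similarly, $\bP_t$ and $\bP_\circ$ are obtained by resetting the type of $i^*$ to $t$ or $\circ$. Since types are independent, the latter two are $\bP$ conditioned on the type of $i^*$. So for every random variable $f\ge0$,
\begin{equation}\label{eq:cond}
\bE_tf\le\frac{n_d}{k_t}\,\bE f,\qquad\bE_\circ f\le2\,\bE f.
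\end{equation}

\begin{lemma}\label{lem:H}
Under $\bP_*$, the arm $i^*$ is the unique arm of rank $m$, and $\Top\cap V_d=\{i^*\}$. Moreover, $\bE_*\bar H\le10Rh$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:par}(3) and induction from the leaves. The means in a node at depth $t$ are within $\delta_t$ of its center. The children of a node at depth $t-1$ with center $\mu$ occupy disjoint ranges inside $[\mu-\delta_{t-1}/2,\mu]$, in decreasing order.

The arms of $V_{t-1}$ above $V_t$ are therefore the high coins and the first $\xi-1$ children. These are $\lfloor N_t/2\rfloor$ arms in total. So exactly $m-1$ arms lie above $V_d$, and $i^*$ is the unique best arm of $V_d$.

We now bound $\bar H$. The coins of $V_{t-1}$ are at distance at least $\delta_{t-1}/2$ from $\theta_{i^*}$, and contribute at most $4h$. A sibling of $V_t$ whose index differs by $u$ is at distance at least $(3u-2)\delta_t\ge u\delta_t$. So the siblings contribute at most $2h\sum_uu^{-2}\le4h$. Each of the $R-d+1$ types in $V_d$ contributes at most $h$ in expectation. The added arms contribute at most $64n\le h$. The total is at most $(7d+R+2)h\le10Rh$.
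\end{proof}

\subsection{Learning the Bias with Few Samples}

An \emph{experiment} is a sequential procedure that pulls arms. Its \emph{transcript} consists of its random bits and its observations. In this subsection, $f$ is any function from transcripts to $[0,1]$.

The first lemma has an additive error of only $1/K$, which lets us sum it over all agents.

\begin{lemma}\label{lem:transfer}
Let $P$ and $Q$ be two laws of a transcript. Suppose that the experiment makes at most $M$ pulls from a fixed set of arms. Suppose that, given the past, each such pull is Bernoulli under both laws, with parameters in $[1/4,3/4]$ that differ by at most $\eps$. Suppose that all other steps have the same conditional law under $P$ and $Q$. If $M\eps^2\le10^{-3}/\log K$, then
\[
\bE_Qf\le3\,\bE_Pf+1/K.
\]
\end{lemma}

\begin{proof}
The variable $\log(dQ/dP)$ is a sum of at most $M$ terms of absolute value at most $4\eps$. Their conditional means under $Q$ sum to at most $6M\eps^2\le1/2$. By Azuma's inequality,
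\[
Q[dQ/dP>e]\le\exp\big(-1/(512M\eps^2)\big)\le1/K.
\]
The complementary event contributes at most $e\,\bE_Pf$ to $\bE_Qf$.
\end{proof}

Now consider $N$ coins, each either high with mean $\mu+\delta$ or low with mean $\mu-\delta$. Both means lie in $[1/4,3/4]$, and all other arms have fixed means. Let $P_c$ be the law of the transcript when a uniformly random set of $c$ coins is high. Let $P^p$ be its law when each coin is high independently with probability $p$.

\begin{lemma}\label{lem:bias}
Suppose that the experiment pulls the coins at most $M$ times, and that
\[
|c-N/2|\le N/4,\qquad M\delta^2\le10^{-4}N,\qquad M\delta^2\Big(\frac cN-\frac12\Big)^2\le\frac{10^{-4}}{\log K}.
\]
Then $\bE_{P_c}f=O\big(\bE_{P^{1/2}}f+1/K+1/N\big)$.
\end{lemma}

\begin{proof}
Let $L_i$ be the likelihood ratio of high to low for the observations of coin $i$ so far. Under $P^p$ the coins are independent given the transcript, and coin $i$ is high with probability
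\[
\pi_i=\frac{pL_i}{pL_i+1-p}.
\]
For $p\in[1/4,3/4]$ we have $\partial\pi_i/\partial p=\pi_i(1-\pi_i)/(p(1-p))\le4/3$. The next pull of coin $i$ has conditional mean $\mu-\delta+2\delta\pi_i$. Fix $p=c/N$. Lemma~\ref{lem:transfer} with $\eps=\frac83\delta|p-\frac12|$ gives
\begin{equation}\label{eq:bias1}
\bE_{P^p}f\le3\,\bE_{P^{1/2}}f+1/K.
\end{equation}

It remains to compare $P_c$ with $P^p$. Call a transcript $\tau$ \emph{balanced} if at least $N/4$ coins end with $|\log L_i|\le1$. Let $S$ be the number of high coins. Under $P^p$ and given a balanced $\tau$, $S$ is a sum of independent Bernoulli variables with variance $\Omega(N)$. By Bayes' rule and Lemma~\ref{lem:point},
\begin{equation}\label{eq:bias2}
\frac{dP_c}{dP^p}(\tau)=\frac{P^p[S=c\mid\tau]}{P^p[S=c]}=O(1)\qquad\text{for every balanced }\tau.
\end{equation}

Finally, fix the set of high coins and draw all rewards in advance. Call a coin \emph{quiet} if $|\log L_i|\le1$ throughout its first $\lfloor2M/N\rfloor$ rewards. Over these rewards, $\log L_i$ has drift at most $48M\delta^2/N$ in absolute value, and variance at most $128M\delta^2/N$. By Kolmogorov's inequality, each coin is quiet with probability at least $0.9$, independently of the others.

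By Chebyshev's inequality, at least $3N/4$ coins are quiet except with probability $O(1/N)$. At most $N/2$ coins are pulled more than $2M/N$ times. So under $P_c$ the transcript is balanced except with probability $O(1/N)$. Together with \eqref{eq:bias1} and \eqref{eq:bias2}, this proves the lemma.
\end{proof}

\subsection{Bounding the Progress in Each Round}

We apply these lemmas to the following experiments. Let $F$ be an event that places upper bounds on the numbers of pulls of certain sets of arms during rounds $1,\dots,t-1$. The \emph{$(F,t)$-experiment} of an agent simulates these rounds for all agents, one pull at a time. It halts just before any pull that would violate $F$. If it has not halted, it then simulates round $t$ for the given agent only. This is possible because the agent receives no message during round $t$. We always condition on enough information to make the sets in $F$ fixed.

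The implied constants in this subsection do not depend on $C_2$ or $C_3$.

We start with the tree. For $1\le t\le d$, let $Y_t$ be the number of pulls of $V_t$ in round $t$. Let $G_t$ be the event that $Y_u\le\Gamma sT$ for all $1\le u\le t$. The event $G_0$ always holds.

\begin{lemma}\label{lem:tree}
For $1\le t\le d$ we have $\bE[Y_t\mathbf 1_{G_{t-1}}]=O(KT/b_t+T)$. Consequently, $\bP[G_{d-1}]\ge0.999$ if $d\ge1$.
\end{lemma}

\begin{proof}
Condition on the identity of $V_{t-1}$, and on all means except those of its own coins. Its index $\xi$ is still uniform. Given $\xi=j$, a uniformly random set of $c_j=\lfloor N_t/2\rfloor-(j-1)n_t$ coins is high, and $|c_j-N_t/2|\le W_t\le N_t/4$.

Consider the $(G_{t-1},t)$-experiment of one agent. It pulls the coins of $V_{t-1}$ at most $M$ times. Here $M=T$ if $t=1$. If $t\ge2$ we can take $M=R\Gamma sT$, since $V_{t-1}\subseteq V_u$ for all $u\le t-1$. In both cases, Lemma~\ref{lem:par}(2,3) gives
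\[
\frac{M\delta_{t-1}^2}{N_t}\le\frac{2M}h\le\frac{2R\Gamma sT}h,\qquad
M\delta_{t-1}^2\frac{W_t^2}{N_t^2}\le\frac{4MW_t^2}{h\,n_{t-1}}\le\frac{4R\Gamma sT}h.
\]
So Lemma~\ref{lem:bias} applies when $C_3$ is large.

Let $f_j$ be the number of pulls that the agent makes in child $j$ during round $t$, divided by $T$. Let $f_j=0$ if the experiment halts. Since $\sum_jf_j\le1$ and $N_t\ge b_t$,
\[
\frac1{b_t}\sum_j\bE_{P_{c_j}}f_j=O\Big(\frac1{b_t}\sum_j\bE_{P^{1/2}}f_j+\frac1K+\frac1{N_t}\Big)=O\Big(\frac1{b_t}+\frac1K\Big).
\]
Multiplying by $T$ and summing over the agents proves the first claim.

For $t<d$ the bound is $O(sT)$, because $b_t\ge a/2$. By Markov's inequality, $\bP[G_{t-1}\setminus G_t]=O(1/\Gamma)$. The second claim follows when $C_2$ is large.
\end{proof}

We next follow the planted arm. Let $X_t$ be the number of pulls of $i^*$ in round $t$, and let $M_0=10^6R\Gamma T$. If $d\le1$, let $F_0$ be the sure event. If $d\ge2$, let
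\[
F_{d-1}=G_{d-1}\cap\{X_1+\dots+X_{d-1}\le M_0\}.
\]
For $\max\{d,1\}\le t\le R-1$, let $F_t=F_{t-1}\cap\{X_t\le\Gamma sT/k_t\}$.

\begin{lemma}\label{lem:swap}
Let $\max\{d,1\}\le t\le R$. Let $f\in[0,1]$ be determined by $i^*$ and the transcript of an $(F_{t-1},t)$-experiment. Then
\[
\bE_*f\le3\,\bE_\circ f+1/K\ \text{ if }t=d,\qquad\bE_*f\le3\,\bE_{t-1}f+1/K\ \text{ if }t>d.
\]
\end{lemma}

\begin{proof}
Condition on $i^*$, which determines the relevant nodes, and on the means of all other arms. The two laws being compared then differ only in the mean of $i^*$. Let $\eps$ be the difference.

If $t=d$, then $\eps^2=n_d/h\le s/h$, and the experiment pulls $i^*$ at most $M=M_0+T$ times. If $t>d$, then $\eps^2=k_{t-1}/h\le s/h$. As $a\ge2$, we can then take $M=M_0+2\Gamma sT/k_{t-1}+T$. In both cases $M\eps^2=O(R\Gamma sT/h)$, so Lemma~\ref{lem:transfer} applies when $C_3$ is large.
\end{proof}

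\begin{lemma}\label{lem:leaf}
$\bP_*[F_{R-1}]\ge0.97$.
\end{lemma}

\begin{proof}
\emph{Rounds before $d$.}
Suppose $d\ge2$. On $G_{d-1}$, the leaf $V_d$ is pulled at most $R\Gamma sT$ times in the first $d-1$ rounds. Under $\bP$, the arm $i^*$ is uniform in $V_d$ given everything else. So
\[
\bE[(X_1+\dots+X_{d-1})\mathbf 1_{G_{d-1}}]\le R\Gamma sT/n_d\le256R\Gamma T.
\]
By Markov's inequality and Lemma~\ref{lem:tree}, $F_{d-1}$ fails with probability at most $0.002$ under $\bP$. By \eqref{eq:cond}, it fails with probability at most $0.004$ under $\bP_\circ$. Applying Lemma~\ref{lem:swap} to the indicator that the experiment halts, we get $\bP_*[F_{d-1}]\ge0.98$.

\emph{Round $d$.}
Suppose $d\ge1$. By \eqref{eq:cond}, Lemma~\ref{lem:tree}, Lemma~\ref{lem:par}(1) and \eqref{eq:k},
\[
\bE_\circ[X_d\mathbf 1_{F_{d-1}}]\le\frac2{n_d}\,\bE[Y_d\mathbf 1_{G_{d-1}}]=O\Big(\frac{KT}{v_d}+T\Big)=O\Big(\frac{sT}{k_d}\Big).
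\]

\emph{Rounds $t>d$.}
There are at most $KT$ pulls in total, so $\bE X_t\le KT/n_d$. By \eqref{eq:cond},
\[
\bE_{t-1}X_t\le\frac{KT}{k_{t-1}}=\frac{sT}{k_t}.
\]

Now let $\max\{d,1\}\le t\le R-1$. For each agent, apply Lemma~\ref{lem:swap} to the number of its pulls of $i^*$ in round $t$, multiplied by $\mathbf 1_{F_{t-1}}/T$. Summing over the agents and using the last two displays gives
\[
\bE_*[X_t\mathbf 1_{F_{t-1}}]\le O(sT/k_t)+T=O(sT/k_t).
\]
By Markov's inequality, $\bP_*[F_{t-1}\setminus F_t]=O(1/\Gamma)$. These terms sum to at most $0.01$ when $C_2$ is large.
\end{proof}

\subsection{Concluding the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $f$ be the indicator that $F_{R-1}$ holds and that the output of the first agent meets $V_d$ exactly in $\{i^*\}$. It is determined by $i^*$ and the $(F_{R-1},R)$-experiment of that agent.

Under $\bP$, the arm $i^*$ is uniform in $V_d$ given $V_d$ and the output. So $\bE f\le1/n_d$, and \eqref{eq:cond} gives $\bE_{R-1}f\le1/k_{R-1}=0.01$. By Lemma~\ref{lem:swap}, $\bE_*f\le0.03+1/K$. By Lemmas~\ref{lem:H} and~\ref{lem:leaf}, the algorithm therefore succeeds under $\bP_*$ with probability at most $0.07$.

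By Lemma~\ref{lem:H} and Markov's inequality, $\bar H\le1000Rh$ with probability at least $0.99$ under $\bP_*$. Hence there is an instance on which the algorithm succeeds with probability below $0.1$, and for which
\[
H\le2\bar H\le2000Rh=O\big(R^3\log K\cdot KT/\alpha^*\big).
\]
Since $R\le\log_2(2n)$, this proves the theorem.
\end{proof}

\appendix
\section{Probability Tools}

\begin{lemma}[Bernstein's inequality]\label{lem:bern}
Let $X$ be a sum of independent random variables with values in $[0,M]$. With probability at least $1-2e^{-\lambda}$,
\[
|X-\bE X|\le\sqrt{2\lambda\operatorname{Var}X}+\lambda M.
\]
Since $\operatorname{Var}X\le M\,\bE X$, this implies $X\le2\,\bE X+2\lambda M$.
\end{lemma}

The two parts of the next lemma are standard consequences of the Berry--Esseen theorem and Stirling's formula, respectively.

\begin{lemma}\label{lem:point}
If $S$ is a sum of independent Bernoulli variables with variance $\sigma^2>0$, then $\max_c\Pr[S=c]=O(1/\sigma)$. If $S$ is binomial with parameters $N$ and $c/N$, where $0\le c\le N$ is an integer, then $\Pr[S=c]=\Omega(1/\sqrt N)$.
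\end{lemma}

\end{document}
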